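# A short proof of the regret bound for adaptive-treed bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bull's algorithm ATB attains near-optimal regret on a product of trees without knowing the smoothness of the reward function. We give a short, self-contained proof of his regret theorem, for the same algorithm and under the same hypotheses. The proof maintains one invariant and charges each round to a cell of a fixed partition, so it never counts the boxes that the algorithm creates. It gives explicit constants and removes a factor log T from Bull's rate at zooming dimension zero. We also derive his square-root regret bound for zooming continuous functions.

## 1. Introduction

**Known results.** When a suitable metric on the arms is known, the zooming algorithm of Kleinberg, Slivkins and Upfal [3] has regret $\tilde O(T^{(\beta+1)/(\beta+2)})$, where $\beta$ is the zooming dimension. The algorithm HOO [4] has an analogous guarantee. When the smoothness is unknown, such rates require an extra assumption [5, 6]. Slivkins [2] introduced one, a lower bound $\gamma$ on the *quality*, for arms arranged in a single finite tree.

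Bull [1] extended this approach to products of infinite trees, with an algorithm that learns which coordinate to split. He also repaired a gap in [2], concerning boxes that are split without ever having been selected. His main theorem [1, Theorem 3] states that, with probability at least $1-\varepsilon$, both the average regret and the simple regret of ATB are at most a constant times

$$
\left(\frac{\gamma^{-1}\log(\gamma^{-1})\,\log(\varepsilon^{-1}+T)\,(\log T)^{\mathbf 1(\beta=0)}}{T}\right)^{1/(\beta+2)}, \tag{1}
$$

uniformly in $\gamma$ and $\varepsilon$. The power of $T$ is optimal [1, Theorem 2]. I know of no other proof of (1) and no improvement of it.

**What is new.** Theorem 1 below proves (1) without the factor $(\log T)^{\mathbf 1(\beta=0)}$, with explicit constants, and for all $T$ on a single event. The case $\beta=0$ is the one that arises in Bull's application to continuum-armed bandits.

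The usual analysis of a zooming algorithm bounds the number of plays of each activated box, and then bounds the number of activated boxes. For ATB the second step is awkward: the boxes have data-dependent shapes, and one observation can trigger a cascade of splits. We avoid this step with two devices.

1. **Inherited labels.** Each active box carries a scale $m$, which passes unchanged to its pieces when it is split. One induction shows that a box with label $m$ is a union of near-optimal cells of scale $m$. Cascades and unselected boxes need no separate treatment.
2. **Charging to cells.** A round with label $m$ is charged to the scale-$m$ cell containing the arm played. That cell has a confidence radius at least as large as the selected box, so it cannot be charged often. The number and depth of the cells are given by the hypothesis.

Both regret bounds follow from the resulting count. The whole proof is Section 3, and its only outside tools are the Hoeffding and Chernoff inequalities.

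**Credit.** Optimism on a high-probability event and summation over dyadic scales come from [2, 3]. The algorithm and hypotheses are Bull's. His constants are evidently designed for local estimates like Lemmas 2 and 3, and I claim no novelty for those. His proofs are in a separate supplement, which I was unable to consult. My comparison of methods therefore rests on the main article, which describes the grid hypothesis as the means of limiting the number of active boxes [1, §3.3].

## 2. Setting and theorem

All definitions in this section are those of [1].

**Arms.** Let $X=X_1\times\dots\times X_p$. Each $X_i$ is the root of a finite or infinite tree of nonempty sets. Every non-leaf node is partitioned by its children, of which there are between $2$ and $q$.

A *box* is a product $B=\prod_i U_i$ of nodes. Its depth $d(B)$ is the largest depth of a factor, with roots at depth $0$. To *split $B$ along axis $i$* is to replace it by the boxes obtained by substituting each child of $U_i$ for $U_i$. Let $\pi$ be the product of the laws of uniform random descent in the $p$ trees.

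Playing $x_t$ yields a reward $Y_t\in[0,1]$ with conditional law $P(x_t)$ and mean $\mu(x_t)$, where $\mu$ is measurable. Write

$$
\mu^*=\sup_X\mu,\qquad \mu(B)=\mathbb E_\pi[\mu\mid B],\qquad W(B)=\sup_B\mu-\inf_B\mu,\qquad \delta(B)=\mu^*-\inf_B\mu .
$$

The cumulative regret is $R_T=\sum_{t\le T}(\mu^*-\mu(x_t))$. The simple regret of a recommendation $\hat x_T$ is $S_T=\mu^*-\mu(\hat x_T)$.

**Statistics.** Fix $\varepsilon,\gamma\in(0,1)$, and put

$$
\tau=4/\varepsilon,\qquad \nu=8\sqrt{2\gamma^{-1}\log_2(2/\gamma)},
$$

$$
\ell(B,n)=p(d(B)+1)\log q+\log(\tau+n),\qquad r(B,n)=2\sqrt{\ell(B,n)/n}.
$$

Note that $\nu\ge8$ and $\ell>1$. The radius $r(B,n)$ increases with $d(B)$ and decreases in the real variable $n>0$.

In round $t$ the algorithm selects a box $B_t$ and plays $x_t\in B_t$. A box $B$ is *hit* in this round if $x_t\in B\subseteq B_t$. Let $n_t(B)$ be the number of hits up to round $t$, let $\mu_t(B)$ be their average reward, and put $r_t(B)=r(B,n_t(B))$.

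A *pair in $B$ along axis $i$* consists of boxes $C_1,C_2\subseteq B$ with $\pi(C_k\mid B)\ge\gamma$, whose factors agree except possibly in coordinate $i$. Define

$$
I_t(B)=\mu_t(B)+(1+2p\nu)r_t(B),
$$

$$
W_t(B)=\max_{\text{pairs in }B}\ \big[\mu_t(C_1)-r_t(C_1)-\mu_t(C_2)-r_t(C_2)\big].
$$

A box with no hits has $r_t=I_t=+\infty$, and a pair containing such a box contributes $-\infty$.

**The algorithm ATB.** Maintain a partition of $X$ into *active* boxes, initially $\{X\}$. In round $t$:

1. Select an active box $B_t$ maximising $I_{t-1}$. Draw $x_t\sim\pi(\cdot\mid B_t)$ and observe $Y_t$.
2. While every active box has been hit and some active $B$ has $W_t(B)\ge\nu r_t(B)$, split $B$ along the axis of a maximising pair.

The loop terminates, because each split increases the number of active boxes and occurs only when there are at most $t$ of them. After $T$ rounds, recommend $\hat x_T=x_{T^*}$, where $T^*$ minimises $r_t(B_t)$ over $t\le T$.

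**Hypothesis.** A box is *on* a collection of disjoint boxes if it is a union of members of that collection. A *grid* is a collection $\{\prod_i V_i:V_i\in\mathcal S_i\}$, where each $\mathcal S_i$ consists of disjoint nodes. Grids, together forming a collection of disjoint boxes, are *separated* if every box on their union is on a single one of them.

Put $\delta_m=2^{1-m}$, and let $\beta\ge0$ and $\kappa,\lambda>0$. The function $\mu$ is *well-behaved* if for every $m\ge1$ there are a partition $\mathcal B_m$ of $X$ into boxes and a subfamily $\mathcal C_m\subseteq\mathcal B_m$ with the following properties. We call the members of $\mathcal C_m$ *cells*.

- **(i)** $\mathcal C_m$ covers $\{x:\mu^*-\mu(x)\le\delta_m\}$.
- **(ii)** $|\mathcal C_m|\le\kappa\delta_m^{-\beta}$.
- **(iii)** Every $D\in\mathcal C_m$ has $W(D)\le\delta_m/(12p)$ and $d(D)\le\lambda m$.
- **(iv)** Every box $B$ on $\mathcal C_m$ contains a pair with $\mu(C_1)-\mu(C_2)\ge\frac1p\big(W(B)-\frac14\delta(B)\big)$.
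- **(v)** $\mathcal C_m$ is contained in a union of finitely many separated grids.
- **(vi)** $\mathcal B_{m+1}$ refines $\mathcal B_m$.

Since $\delta_1=1$, the box $X$ is on $\mathcal C_1$.

**Theorem 1.** *Let $\mu$ be well-behaved with parameters $\beta,\gamma,\kappa,\lambda$, and run ATB with parameters $\varepsilon,\gamma$. Put*

$$
\Lambda_T=p\big(1+\lambda\log_2(2T)\big)\log q+\log(\tau+T),\qquad
\eta_T=\left(\frac{576\,\kappa p^2\nu^2\Lambda_T}{T}\right)^{1/(\beta+2)} .
$$

*With probability at least $1-\varepsilon$, for all $T\ge1$,*

$$
R_T\le3T\eta_T\qquad\text{and}\qquad S_T\le2\eta_T .
$$

This implies (1), including its uniformity. For $\gamma\le1/2$,

$$
\nu^2\Lambda_T\le C(p,q,\lambda)\,\gamma^{-1}\log(\gamma^{-1})\log(\varepsilon^{-1}+T).
$$

For $\gamma>1/2$, the only pair in $X$ is $(X,X)$. Then (iv) gives $W(X)\le\delta(X)/4=W(X)/4$, so $\mu$ is constant and both regrets vanish.

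## 3. Proof of Theorem 1

### 3.1 Concentration

We use two standard inequalities. The average of $n$ i.i.d. variables in $[0,1]$ differs from its mean by more than $r$ with probability at most $2e^{-2nr^2}$ (Hoeffding). A binomial variable with mean at least $a$ is less than $a/2$ with probability at most $e^{-a/8}$ (Chernoff).

**Lemma 2.** *With probability at least $1-\varepsilon$, the following hold for all $t$ and all boxes $B$ with $n_t(B)>0$. First,*

$$
|\mu_t(B)-\mu(B)|\le r_t(B). \tag{2}
$$

*Second, if $B$ is on some $\mathcal C_m$ and $W_t(B)<\nu r_t(B)$, then*

$$
W(B)\le\tfrac14\delta(B)+\tfrac32p\nu r_t(B). \tag{3}
$$

*Proof.* Given the past, and given that $B$ is hit in round $t$, the arm $x_t$ has law $\pi(\cdot\mid B)$. So the observations at successive hits of $B$ form an i.i.d. sequence, padded with independent copies if the hits stop.

For each $B$ on some $\mathcal C_m$, fix a pair $C_1,C_2$ as in (iv). For each box $B$ and $n\ge1$, write $\ell=\ell(B,n)$ and exclude two events.

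- The average of the first $n$ rewards differs from $\mu(B)$ by more than $r(B,n)$. This has probability at most $2e^{-8\ell}$.
- The box has a fixed pair, $\nu r(B,n)\le1$, and some $C_k$ contains fewer than $\gamma n/2$ of the first $n$ arms. Here $\gamma n\ge4\gamma\nu^2\ell\ge512\ell$, so this has probability at most $2e^{-64\ell}$.

There are at most $q^{p(d+1)}$ boxes of depth $d$. The total excluded probability is therefore at most

$$
\sum_{B,n}4e^{-2\ell(B,n)}\le4\sum_{d\ge0}q^{-p(d+1)}\sum_{n\ge1}(\tau+n)^{-2}\le\frac4\tau=\varepsilon .
$$

On the remaining event, (2) holds.

Inequality (3) is trivial if $\nu r_t(B)>1$. Otherwise $n_t(C_k)\ge\gamma n/2$, where $n=n_t(B)$. Each step down a tree at least halves the mass, so $d(C_k)\le d(B)+\log_2(1/\gamma)$. Hence $\ell(C_k,\gamma n/2)\le\log_2(2/\gamma)\,\ell(B,n)$, and

$$
r_t(C_k)\le r(C_k,\gamma n/2)\le\tfrac18\nu r_t(B).
$$

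By (2),

$$
\mu(C_1)-\mu(C_2)\le W_t(B)+2r_t(C_1)+2r_t(C_2)\le\tfrac32\nu r_t(B),
$$

and (iv) gives (3). ∎

From now on we work on this event, and the argument is deterministic.

### 3.2 Unions of cells

**Lemma 3.** *Let $B=\prod_jU_j$ be on $\mathcal C_m$.*

*(a) If $\delta(B)\le\delta_{m+1}$, then $B$ is on $\mathcal C_{m+1}$.*

*(b) If a pair in $B$ along axis $i$ has $\mu(C_1)-\mu(C_2)>\delta_m/(12p)$, then splitting $B$ along $i$ gives boxes on $\mathcal C_m$.*

*Proof.* (a) By (vi), $B$ is a union of members of $\mathcal B_{m+1}$. By (i), they all belong to $\mathcal C_{m+1}$.

(b) By (v), the cells in $B$ form a grid, given by partitions $\mathcal S_j$ of the factors $U_j$. Suppose that $\mathcal S_i=\{U_i\}$. Then two points of $B$ that differ only in coordinate $i$ lie in the same cell. As $\pi$ is a product measure, we can couple samples from $\pi(\cdot\mid C_1)$ and $\pi(\cdot\mid C_2)$ to differ only in that coordinate. Now (iii) gives $\mu(C_1)-\mu(C_2)\le\delta_m/(12p)$, a contradiction. So every member of $\mathcal S_i$ lies in a child of $U_i$, and the split cuts no cell. ∎

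### 3.3 The invariant

Put $u_t(B)=6p\nu r_t(B)$. We omit the subscript when we mean the current value.

Suppose that $B$ is active and a past arm $x_s$ lies in $B$. Then $B\subseteq B_s$, because the active partition is only ever refined. So the hits of any box $C\subseteq B$ are exactly the past arms lying in $C$. In particular $n(C)\le n(B)$. Since also $d(C)\ge d(B)$,

$$
u(C)\ge u(B)\qquad\text{whenever $B$ is active and } C\subseteq B. \tag{4}
$$

For the analysis, give each active box a *label*, by three rules.

- The initial box $X$ has label $1$.
- Just after $Y_t$ is observed, raise the label $m$ of $B_t$ by one for as long as $u_t(B_t)\le\delta_{m+1}$. Call the resulting value the *label of round $t$*.
- When a box is split, its pieces inherit its label.

**Lemma 4.** *Initially, after the relabelling in each round, and after each split, every active box $B$ with label $m$ satisfies*

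$$
B\text{ is on }\mathcal C_m,\qquad \delta(B)\le\delta_m,\qquad u(B)>\delta_m/2. \tag{5}
$$

*Moreover, in every round,*

$$
\delta(B_t)\le u_t(B_t). \tag{6}
$$

*Proof.* Initially (5) holds. We check that both steps of round $t$ preserve it.

*Observation and relabelling.* We first prove (6), for which we may assume $u_t(B_t)<1$. Then $n:=n_t(B_t)\ge5$, so $B_t$ had a finite index when it was selected. Hence every active box $B$ had been hit. Since the splitting loop had stopped, each had $W_{t-1}(B)<\nu r_{t-1}(B)$. By (5), inequality (3) therefore applies to all active boxes at time $t-1$.

One of these finitely many boxes, say $B^*$, has $\sup_{B^*}\mu=\mu^*$. For it $\delta(B^*)=W(B^*)$, so (3) gives $W(B^*)\le2p\nu r_{t-1}(B^*)$. By (2),

$$
I_{t-1}(B_t)\ge I_{t-1}(B^*)\ge\mu(B^*)+W(B^*)\ge\mu^* .
$$

Now apply (2) and (3) to $B_t$, writing $r=r_{t-1}(B_t)$:

$$
\delta(B_t)\le\big(\mu^*-\mu(B_t)\big)+W(B_t)\le(2+2p\nu)r+\tfrac14\delta(B_t)+\tfrac32p\nu r .
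$$

As $p\nu\ge8$, this gives $\delta(B_t)\le5p\nu r$. Also $r\le\sqrt{n/(n-1)}\,r_t(B_t)\le\frac65r_t(B_t)$. This proves (6).

Whenever the label of $B_t$ rises from $m$ to $m+1$, we have $\delta(B_t)\le u_t(B_t)\le\delta_{m+1}$. By Lemma 3(a), the first two parts of (5) are preserved. The third holds when the raising stops. No other active box is hit in this round.

*Splitting.* If a box $B$ with label $m$ is split, then by (2) and (5) the maximising pair satisfies

$$
\mu(C_1)-\mu(C_2)\ge W_t(B)\ge\nu r_t(B)=\frac{u_t(B)}{6p}>\frac{\delta_m}{12p}.
$$

By Lemma 3(b), the pieces are on $\mathcal C_m$. They inherit the second part of (5) by inclusion, and the third by (4). ∎

### 3.4 Charging rounds to cells

Fix $T$. Write $\eta=\eta_T$ and $K=576\kappa p^2\nu^2\Lambda_T=T\eta^{\beta+2}$. Let $N_m$ be the number of rounds $t\le T$ with label $m$, and let $M$ be the largest such label.

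If $M\ge2$, this label was first reached in a round $s\le T$ with $1/T\le u_s(B_s)\le\delta_M$. By (6) and the choice of $T^*$, we have $S_T\le u_{T^*}(B_{T^*})\le u_s(B_s)$. Thus

$$
M\le\log_2(2T)\qquad\text{and}\qquad S_T\le\delta_M . \tag{7}
$$

Both bounds are trivial if $M=1$.

Consider a round $t\le T$ with label $m$. By (5), there is a cell $D\in\mathcal C_m$ with $x_t\in D\subseteq B_t$. Charge the round to $D$. By (iii) and (7), $\ell(D,n_t(D))\le\Lambda_T$. So (5) and (4) give

$$
\frac{\delta_m}{2}<u_t(B_t)\le u_t(D)\le12p\nu\sqrt{\frac{\Lambda_T}{n_t(D)}},
$$

that is, $n_t(D)<576p^2\nu^2\Lambda_T\delta_m^{-2}$. Every round charged to $D$ is a hit of $D$. The same number therefore bounds how many rounds with label $m$ are charged to $D$. By (ii),

$$
N_m\le K\delta_m^{-(\beta+2)} . \tag{8}
$$

*Simple regret.* Summing (8) over $m\le M$ gives $T\le2K\delta_M^{-(\beta+2)}$. Hence $S_T\le\delta_M\le2\eta$.

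*Cumulative regret.* By (5), a round with label $m$ has regret at most $\delta_m$. Hence

$$
R_T\le T\eta+K\sum_{m:\,\delta_m>\eta}\delta_m^{-(\beta+1)}\le T\eta+2K\eta^{-(\beta+1)}=3T\eta .
$$

This proves Theorem 1. ∎

## 4. Consequences

This section is not needed for Theorem 1. It recovers Bull's two corollaries, again without using any of his results.

### 4.1 Unknown quality

Condition (iv) remains true when $\gamma$ is decreased. So for a known horizon $T$ we may run ATB with quality $1/\log T$, and Theorem 1 applies once $1/\log T\le\gamma$. With probability at least $1-\varepsilon$,

$$
\max(R_T/T,\ S_T)=O\!\left(\Big(\frac{\log(\varepsilon^{-1}+T)\,\log T\,\log\log T}{T}\Big)^{1/(\beta+2)}\right).
$$

This is [1, Corollary 2] without its extra logarithm at $\beta=0$.

### 4.2 Zooming continuous functions

Let $X=[0,1]^p$ with dyadic trees. For any nonempty $U\subseteq X$, let $\operatorname{diam}_iU$ be its diameter in coordinate $i$, and put $\delta(U)=\mu^*-\inf_U\mu$.

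Following [1], call $\mu$ *zooming continuous* if it is continuous, has finitely many maximisers, and satisfies the following condition. For every $a>0$ there is $\zeta\in(0,1)$ such that

$$
|\mu(x)-\mu(y)|\le a\,\delta(U)
$$

whenever $U$ is a neighbourhood in $X$ of a maximiser, $\operatorname{diam}U\le\zeta$, and $x,y\in U$ satisfy $\sum_i(|x_i-y_i|/\operatorname{diam}_iU)^2\le\zeta^2$.

**Proposition 5** ([1, Theorem 1]). *A zooming continuous $\mu:X\to[0,1]$ is well-behaved with $\beta=0$.*

*Proof.* Put $g=\mu^*-\mu$ and $a=1/(24p)$, and take the corresponding $\zeta$. For each maximiser $z$, let $Q_z$ be the union of the dyadic cubes of side $h$ whose closures contain $z$. This is a product of intervals and a neighbourhood of $z$. Take $h$ so small that the sets $Q_z$ have diameter less than $\zeta$ and lie at positive distance from one another. Outside their union, $g\ge c$ for some $c>0$.

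Choose a power of two $\theta\le\min(h,\zeta/\sqrt p)$ such that $W(B)\le ac$ for every box $B$ with sides at most $\theta$. For $V\subseteq Q_z$ and $x,y\in V$,

$$
|x_i-y_i|\le\theta\operatorname{diam}_iV\ \text{ for all } i\quad\Longrightarrow\quad|\mu(x)-\mu(y)|\le a\,\delta(V). \tag{9}
$$

To see this, apply the definition to the open $s$-neighbourhood of $V\cup\{z\}$ in $X$, and let $s\downarrow0$.

*Quality.* Cut any box $B$ into $\theta^{-p}$ pieces by dividing each side into $1/\theta$ equal parts. Each piece $C$ has $W(C)\le a\delta(B)$. If $B$ lies in some $Q_z$, this follows from (9). Otherwise $B$, being connected, has a point outside all the $Q_z$. Then $\delta(B)\ge c$, and the bound follows from the choice of $\theta$.

The largest and smallest means of the pieces therefore differ by at least $W(B)-2a\delta(B)$. Pass from one of these pieces to the other by changing one factor at a time. One of the $p$ steps gives (iv), with $\gamma=\theta^p$.

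*Coarse scales.* For the finitely many $m$ with $2\delta_m\ge c$, let $\mathcal B_m=\mathcal C_m$ be the grid of all dyadic cubes of side $\theta$. Each has $W\le ac\le\delta_m/(12p)$.

*Fine scales.* For $2\delta_m<c$, put $V_{z,m}=Q_z\cap\{g\le2\delta_m\}$. Let $h_{z,m,i}$ be the largest power of two not exceeding $\theta\operatorname{diam}_iV_{z,m}$. Form $\mathcal B_m$ by tiling each $Q_z$ with dyadic boxes of sides $h_{z,m,i}$, and keeping the cubes of side $\theta$ elsewhere. Let $\mathcal C_m$ consist of the members that meet $\{g\le\delta_m\}$. Each of these lies in some $Q_z$.

Condition (i) holds by construction. Condition (vi) holds because $h_{z,m,i}$ is at most $\theta$ and is nonincreasing in $m$. The tilings of the $Q_z$ are grids, and they are separated because boxes are connected. This gives (v).

Let $D\subseteq Q_z$ be a cell. By (9), $g$ varies by at most $2a\delta_m=\delta_m/(12p)$ on $D\cap V_{z,m}$. This set contains a point with $g\le\delta_m$, so $g$ never equals $2\delta_m$ on $D$. By connectedness $D\subseteq V_{z,m}$, and hence $W(D)\le\delta_m/(12p)$. Comparing volumes shows that $V_{z,m}$ contains at most $(2/\theta)^p$ cells. This gives (ii) with $\beta=0$.

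Finally, the cell containing $z$ lies in $V_{z,m+1}$, so $h_{z,m+1,i}\ge\theta h_{z,m,i}$. Depths thus grow at most linearly in $m$, which completes (iii). ∎

**Corollary 6** ([1, Corollary 1]). *There is a strategy depending only on $\varepsilon$ such that, for every zooming continuous $\mu$, with probability at least $1-\varepsilon$,*

$$
R_T=O\big(\log T\sqrt{T\log\log T}\big),\qquad S_T=O\big(\log T\sqrt{(\log\log T)/T}\big),
$$

*and the computation time is $\tilde O(T)$. Arithmetic operations and uniform draws have unit cost, and the constants may depend on $\mu$, $p$ and $\varepsilon$.*

*Proof.* We use the doubling trick, as suggested in [1]. In phase $j=1,2,\dots$, run a fresh copy of ATB for $2^j$ rounds, with error rate $\varepsilon2^{-j}$ and quality $\gamma_j=1/(j+1)$. Recommend the output of the last completed phase, or any arm if there is none. At time $T\ge2$, that phase has length at least $T/4$.

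By Proposition 5, Theorem 1 applies to all but finitely many phases. The exceptional phases contribute bounded regret and computation. With probability at least $1-\varepsilon$, every other phase $j$ has average and simple regret $O(j\sqrt{\log j}\,2^{-j/2})$. The regret bounds follow.

To implement phase $j$, keep the active boxes in a heap ordered by index. Also keep a list of the active boxes with $W_t\ge\nu r_t$, and a count of those with no hits. For each active box, store its observations, together with the hit counts and reward sums of its sub-boxes of relative mass at least $\gamma_j$. There are at most $(2/\gamma_j)^p$ such sub-boxes. So processing one observation, or updating one box, takes time polynomial in $j$.

There are at most $2^j$ splits in the phase, and an observation is reprocessed only when its box is split. By (5), (7) and (iii), every active box contains a cell of depth at most $\lambda(j+1)$. Each observation is therefore reprocessed at most $p\lambda(j+1)$ times. Phase $j$ takes time $2^j\operatorname{poly}(j)$, and the total is $\tilde O(T)$. ∎
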